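\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Q{\operatorname{\mathbb Q{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\cT{\mathcal T}

\begin{document}
\title{A sharp threshold for power laws in trees grown by redirection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random tree in which each new vertex selects an existing vertex uniformly at random, and is joined to it with probability $1-r$, or to a random neighbour of it with probability $r$. If the neighbour is replaced by the parent, this is preferential attachment, and the degrees follow a power law for every $r>0$. We show that the undirected rule has a phase transition at $r_c=0.17846\ldots$, where $r_c/(1-r_c)=-\min_x(\sin x)/x$. For $r>r_c$, the degrees follow a power law, and the maximum degree is a power of the number $n$ of vertices. For $r\le r_c$, the tail is a stretched exponential and the maximum degree is a power of $\log n$; we determine both exponents exactly.
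\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

The \emph{redirection tree} with parameter $r\in(0,1)$ grows as follows. The tree $T_2$ is a single edge. Given $T_n$, a vertex is selected uniformly at random. With probability $1-r$, the new vertex $n+1$ is joined to the selected vertex. With probability $r$, it is joined to a uniformly random neighbour of the selected vertex. We write $X_n(v)$ for the degree of $v$ in $T_n$, $U_n(\ell)$ for the number of vertices of degree at least $\ell$, and $\Delta_n$ for the maximum degree.

\smallskip

The interest of this model comes from the problem of explaining power laws in networks. Barab\'asi and Albert~\cite{BA} proposed preferential attachment as the explanation, and Bollob\'as, Riordan, Spencer and Tusn\'ady~\cite{BRST} proved that it gives a power law. Cooper and Frieze~\cite{CF} treated a wide class of related models, M\'ori~\cite{Mori} analysed the maximum degree of the preferential attachment tree, and Brightwell and Luczak~\cite{BL} proved concentration for its degree counts up to the point where their means become small.

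Preferential attachment requires each new vertex to know all the existing degrees. The usual answer to this objection is redirection, which goes back to Kleinberg, Kumar, Raghavan, Rajagopalan and Tomkins~\cite{KKRRT}. Suppose that, in the rule above, the new vertex is always redirected to the \emph{parent} of the selected vertex. Krapivsky and Redner~\cite{KR01} observed that this is preferential attachment with weight $k-2+1/r$ for degree $k$. The proportion of vertices of degree at least $\ell$ is then of order $\ell^{-1/r}$, for every $r>0$. The case $r=1/2$ is, apart from the initial vertices, the tree studied in~\cite{BL}.

In an undirected network, a vertex does not distinguish its parent from its other neighbours. Since a random neighbour is biased towards high degree, it is often argued that preferential attachment emerges here too: see Saram\"aki and Kaski~\cite{SK}, Evans and Saram\"aki~\cite{ES}, and the recent account of V\'azquez~\cite{Vaz}. The boundary case $r=1$ shows that this argument needs care. There, Cannings and Jordan~\cite{CJ} proved that almost all vertices are leaves. That case was studied further by Krapivsky and Redner~\cite{KR17}, and by Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou and Lugosi~\cite{ABDDKL}.

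For $0<r<1$, the only rigorous results we know of are the upper and lower bounds in~\cite{CJ} on the proportion of leaves. The difficulty is that the rate at which a vertex gains neighbours depends on the degrees of its present neighbours. So, in contrast to~\cite{BL}, the degree counts do not form a Markov chain, and their expectations satisfy no closed recurrence.

\smallskip

We determine, for every $r\in(0,1)$, whether the redirection tree has a power law. The answer depends on the equation
\begin{equation}\label{beta}
\frac{\sin\pi\beta}{\pi(1+\beta)}=\frac r{1-r}.
\end{equation}
The left side increases on $[0,b]$ and decreases on $[b,1]$, where $b=0.43029\ldots$. Its maximum is $\kappa_c=-\min_x(\sin x)/x=0.21723\ldots$. Set
$$
r_c=\frac{\kappa_c}{1+\kappa_c}=0.17846\ldots .
$$
For $r\le r_c$, let $\beta=\beta(r)$ be the root of \eqref{beta} in $(0,b]$.

\begin{theorem}\label{thm:main}
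Let $0<r<1$. For each $\ell$, $U_n(\ell)/n$ converges almost surely to a constant $u_\ell$.
\begin{itemize}
\item[(a)] If $r>r_c$, there are constants $\alpha=\alpha(r)\in(1/r,\infty)$ and $c,C>0$ such that $c\ell^{-\alpha}\le u_\ell\le C\ell^{-\alpha}$ for all $\ell\ge1$.
\item[(b)] If $r\le r_c$, then $u_\ell=\exp\big(-\ell^{1/(1+2\beta)+o(1)}\big)$ as $\ell\to\infty$.
\end{itemize}
\end{theorem}

The transition is also seen in the vertices of highest degree.

\begin{theorem}\label{thm:max}
\begin{itemize}
\item[(a)] If $r>r_c$, then $\Delta_n/n^{1/\alpha}$ and its reciprocal are bounded in probability.
\item[(b)] If $r\le r_c$, then, for each fixed vertex $v$, in probability,
$$
\frac{\log\Delta_n}{\log\log n}\to1+2\beta,\qquad \frac{\log X_n(v)}{\log\log n}\to1+\beta .
$$
\end{itemize}
\end{theorem}

In particular, the exponent $1/(1+2\beta)$ does not tend to zero at the threshold: it is $0.537\ldots$ at $r=r_c$. The exponent $\alpha$ is defined in Section~\ref{Seve} through a Malthusian parameter; we have no closed formula for it.

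\smallskip

Here is the mechanism. Each child of a vertex redirects some new vertices to it. These become further children, and do the same in their turn. So the children of a vertex form something close to a branching process, and a power law appears when this is supercritical. However, a child of high degree rarely redirects to its parent, so faster growth of degrees means fewer offspring. For small $r$, this holds the branching process exactly at criticality, with infinite mean generation time. Degrees then grow as $t^{1+\beta}$, where $t$ is proportional to $\log n$, and \eqref{beta} is the condition for such growth to be self-consistent.

At $r=r_c$, the two roots of \eqref{beta} coincide, and there is no room to spare in the asymptotics. We therefore have to show that the early life of a vertex does not push it into the supercritical regime. This is why Section~\ref{Sbounds} carries explicit constants. The only numerical integration needed is that of one elementary function on $[0,12]$.

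\smallskip

In Section~\ref{Smethod}, we show that the process is monotone for an order that alternates between generations, and compare it with a branching process. Section~\ref{Seve} locates the threshold for a single vertex, and Section~\ref{Sdeg} deduces the two theorems. Two estimates are deferred to Sections~\ref{Sbounds} and~\ref{Slemma}, and we end with some open questions. Several of our tools are standard: the continuous time embedding (see Rudas, T\'oth and Valk\'o~\cite{RTV}), the basic coupling of attractive particle systems (Liggett~\cite{Lig}), and the marked vertex of Lyons, Pemantle and Peres~\cite{LPP}. As in~\cite{BL}, the main estimates come from exponential supermartingales.

\section{Our method: comparison with a branching process}\label{Smethod}

Put $\kappa=r/(1-r)$, so that $r\le r_c$ if and only if $\kappa\le\kappa_c$. We work in continuous time. Each vertex \emph{rings} at rate $1+\kappa$, and then plays the part of the selected vertex. Thus a vertex of degree $k$ gains children \emph{unaided} at rate~1, and \emph{sends} a new child to each neighbour at rate $\kappa/k$. The jump chain of the resulting process $(\cT_t)$ is $(T_n)$. The size $|\cT_t|$ is a Yule process, so
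\begin{equation}\label{yule}
e^{-(1+\kappa)t}|\cT_t|\ \text{ converges a.s.\ to a limit in }(0,\infty).
\end{equation}
Each initial vertex counts as the parent of the other, but not as its child. So every degree is one more than the number of children.

For a finite rooted tree $T$, let $d(T)$ be one more than the number of children of the root. For a child $v$ of the root, let $T_v$ be the subtree rooted at $v$, and set
$$
\mu(T)=\kappa\sum_v\frac1{d(T_v)} .
$$
We write $\circ$ for the one-vertex tree, and $T^+$ for $T$ with a leaf added at the root.

The descendants of any vertex of $\cT_t$ evolve as a rooted tree whose root has an invisible parent. This parent sends children to the root at some predictable rate in $[0,\kappa]$, which we call the \emph{input}. The \emph{free process} is the one with no input. We write $\E_T$ for expectation when it starts from $T$, omitting the subscript when $T=\circ$. Its root has degree $d(t)=1+N(t)$, which increases at rate $1+\mu$. The times at which the root sends a child to its invisible parent form the \emph{output}. Given the free process, the output is Poisson with intensity $\kappa/d(t)$. Everything will depend on the functions
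$$
h(t)=\E\frac1{d(t)},\qquad G(t)=1-\kappa\int_0^th(s)\,ds .
$$
Note that $h$ is continuous and positive.

The \emph{additive process} is the free process modified so that the root sends nothing to its children. The subtrees $T_v$ are then independent free processes. Regard the children that $v$ sends to the root as the offspring of $v$. A child of the root then founds a \emph{cluster}, which is a branching process with offspring times distributed as the output. Let $C(t)$ be the size of a cluster of age $t$, including its founder. Starting from $\circ$, the number of children of the root is
$$
\bar N(t)=\sum_{\tau_i\le t}C_i(t-\tau_i),
$$
where $(\tau_i)$ is a Poisson process of rate~1 and the $C_i$ are independent copies of $C$. Define $N^*(t)$ in the same way, with rate $1+\kappa$. Let $m=\E C$ and $y=\E\bar N$. Writing $*$ for convolution on $[0,\infty)$, we have
\begin{equation}\label{renewal}
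m=1+\kappa h*m,\qquad y(t)=\int_0^tm(s)\,ds,\qquad (G*m)(t)=t .
\end{equation}

Consider two labelled trees with the same root, whose common vertices form a subtree of both containing the root. We write $T\succeq T'$ if every common vertex at even depth has, in $T$, all the children it has in $T'$, and every common vertex at odd depth has, in $T'$, all the children it has in $T$.

\begin{lemma}\label{lem:mono}
Two rooted processes started from $T\succeq T'$ can be coupled so that the order holds at all times, provided the input to the first is always at least the input to the second. This remains true if, in the first process, the root sends nothing to its children.
\end{lemma}

\begin{proof}
Let $v$ be a common vertex at even depth. Each neighbour of $v$ in $T'$ is a common vertex at odd depth, so its degree in $T$ is at most its degree in $T'$. Hence $v$ gains children at least as fast in $T$ as in $T'$. At odd depth the reverse holds, and silencing the root of $T$ only strengthens this. At each common vertex, give both trees the same new child at the smaller of the two rates, and give one tree a child of its own at the excess rate. These moves preserve the order, as do all births at vertices that are not common.
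\end{proof}

Since $T\succeq\circ$ for every $T$, we obtain the following.
\begin{itemize}
\item[(M1)] From any time onwards, the degree of any vertex dominates a copy of $d(\cdot)$ started afresh from $\circ$. For vertices with disjoint subtrees, these copies may be taken independent.
\item[(M2)] $N(t)$ is dominated by $\bar N(t)$, and the degree of a vertex of $\cT$ at age $t$ is dominated by $1+N^*(t)$.
\item[(M3)] Adding a leaf to the initial tree can only increase $d(\cdot)$ if it is attached at even depth, and only decrease it if it is attached at odd depth. The two outputs can therefore be coupled so that one contains the other.
\end{itemize}
By (M2) and Jensen's inequality,
\begin{equation}\label{jensen}
h(t)\ge\frac1{1+y(t)} .
\end{equation}

For a non-negative, non-increasing, integrable function $f$ on $[0,\infty)$, put
$$
Y_f=\kappa\int_0^\infty\frac{f(s)}{d(s)}\,ds,\qquad M^f(T)=\E_TY_f .
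$$
By (M1), $M^f(T)\le M^f(\circ)$. The next lemma limits the effect of a single birth. It is proved in Section~\ref{Slemma}.

\begin{lemma}\label{lem:sens}
Let $\kappa\le\kappa_c$ and $\rho=\kappa/(1-\kappa)$.
\begin{itemize}
\item[(a)] For all $T$, we have $0\le M^f(T)-M^f(T^+)\le\rho f(0)/d(T)$.
\item[(b)] If $f$ vanishes outside $[0,t]$ and $G(t)\ge0$, then, starting from $\circ$, $\Var Y_f\le f(0)^2/8$.
\end{itemize}
\end{lemma}

Since $\mu\le\kappa(d-1)$, we also have
\begin{equation}\label{wk}
\frac\mu d\le w_d(1+\mu),\qquad\text{where}\quad w_k=\frac{\kappa(k-1)}{k(1+\kappa(k-1))} .
\end{equation}
For $\kappa\le\kappa_c$, we have $w_1=0$ and $1/w_k\ge k+4.6k/(k-1)\ge\max(k+4.6,\,9.9)$ for $k\ge2$.

All our processes jump at a rate bounded by a constant times their size, and we apply Dynkin's formula only to functions of at most linear growth.

\section{Evolution of the degree of a vertex}\label{Seve}

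Clusters are supercritical exactly when $G$ becomes negative. Our aim in this section is to decide when this happens.

\begin{theorem}\label{thm:G}
If $\kappa>\kappa_c$, then $G(t)<0$ for all large $t$. If $\kappa\le\kappa_c$, then $G$ is positive and, as $t\to\infty$,
$$
G(t)=t^{-\beta+o(1)},\qquad y(t)=t^{1+\beta+o(1)},\qquad h(t)y(t)\to1 .
$$
\end{theorem}

The hardest part of the proof is the following result, which we prove in Section~\ref{Sbounds}.

\begin{proposition}\label{prop:key}
If $\kappa\le\kappa_c$, then $t^bG(t)$ is increasing on $[0,\infty)$, and $h(t)\le(1+o(1))/y(t)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Suppose that $G$ is positive everywhere. Then $m$ is the renewal function of a sub-probability measure, so it is subadditive. Hence $tm(t)\le2y(t)$ and $y(t)=O(t^2)$, and $y(t-s)\sim y(t)$ for fixed $s$. Also $m\le1+(1-G)m$, so
\begin{equation}\label{ytG}
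y(t)\le t/G(t).
\end{equation}
Let $z(t)=-tG'(t)/G(t)=\kappa th(t)/G(t)$, and let $z_-$ and $z_+$ be its lower and upper limits. By \eqref{jensen} and \eqref{ytG}, $z_-\ge\kappa$.

For $0<p<1$, put
$$
\chi(p)=\frac{\sin\pi p}{\pi p(1+p)},\qquad g_p(s)=s^pG(s),
$$
and
\begin{equation}\label{Gamma}
\Gamma_p(s)=p\int_0^s(s-u)^{p-1}G(u)\,du=p\int_0^1(1-u)^{p-1}u^{-p}g_p(su)\,du .
\end{equation}
The weight in the last integral has total mass $1/((1+p)\chi(p))$. By \eqref{renewal},
\begin{equation}\label{test}
(\Gamma_p*m)(t)=t^{1+p}/(1+p).
\end{equation}

Let $p<\min(z_-,1)$, so that $g_p$ is eventually decreasing. Given $\eps>0$, there is $s_1$ such that $(1+p)\chi(p)\Gamma_p(s)\ge(1-\eps)g_p(t)$ whenever $s_1\le s\le t$. Then \eqref{test} gives $(1-\eps)y(t-s_1)G(t)/t\le\chi(p)$. So $\limsup y(t)G(t)/t\le\chi(p)$, and \eqref{jensen} yields
$$
z_-\ge\kappa/\chi(p).
$$
If $z_-\ge1$, we let $p\uparrow1$ to find that $z_-=\infty$, so that $G$ decays faster than any power. This is impossible, because $G(t)\ge\kappa\int_t^\infty(1+y(s))^{-1}ds\ge c/t$ for large $t$. So $z_-<1$, and letting $p\uparrow z_-$ gives
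\begin{equation}\label{zminus}
z_-\chi(z_-)\ge\kappa .
\end{equation}
Now $p\chi(p)$ is the left side of \eqref{beta}, so $\kappa\le\kappa_c$. As $G$ is strictly decreasing, this proves the first assertion.

Now let $\kappa\le\kappa_c$. By Proposition~\ref{prop:key}, $G$ is positive and $z_+\le b$. For $z_+<p<1$, the function $g_p$ is eventually increasing and tends to infinity. So, for large $t$, it is at most $g_p(t)$ on $[0,t]$, and \eqref{test} gives $y(t)G(t)/t\ge\chi(p)$. Using the bound on $h$ in Proposition~\ref{prop:key}, and letting $p\downarrow z_+$, we obtain $z_+\chi(z_+)\le\kappa$. Since $p\chi(p)$ is strictly increasing on $(0,b]$, this and \eqref{zminus} give $z_-=z_+=\beta$. The three estimates follow, using \eqref{jensen} once more.
\end{proof}

For $\gamma>0$, let $M_\gamma=M^f$ with $f(s)=e^{-\gamma s}$, and set
$$
V_\gamma(T)=\sum_vM_\gamma(T_v),
$$
summing over the children of the root. The drift of $M_\gamma$ under the free dynamics is $\gamma M_\gamma-\kappa/d$. So the drift of $V_\gamma$ is
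\begin{equation}\label{drift}
\gamma V_\gamma-\mu+(1+\mu)M_\gamma(\circ)-\frac\kappa d\sum_v\big(M_\gamma(T_v)-M_\gamma(T_v^+)\big).
\end{equation}

If $\kappa>\kappa_c$, there is a unique $\theta>0$ with $M_\theta(\circ)=\kappa\int_0^\infty e^{-\theta s}h(s)\,ds=1$. Since $h(s)<1$ for $s>0$, we have $\theta<\kappa$. We define $\alpha=(1+\kappa)/\theta$, so that $\alpha>1/r$.

\begin{lemma}\label{lem:super}
Let $\kappa>\kappa_c$. Then $\E N^*(t)^p=O(e^{p\theta t})$ for each integer $p\ge1$. There is $c>0$ such that, with positive probability, $d(t)\ge ce^{\theta t}$ for all $t$.
\end{lemma}

\begin{proof}
Let $m_p(t)=\E C(t)^p$. This is locally bounded, by comparison with a Yule process. The renewal theorem gives $m_1(t)=O(e^{\theta t})$. Suppose that $m_j(t)=O(e^{j\theta t})$ for $j<p$. Given the free process of the founder, $C(t)-1$ is a Poisson sum with $j$th cumulant $\kappa\int_0^tm_j(t-s)/d(s)\,ds$. Expanding the $p$th moment in cumulants gives $m_p\le\kappa h*m_p+O(e^{p\theta t})$. As $M_{p\theta}(\circ)<1$, it follows that $m_p(t)=O(e^{p\theta t})$. The cumulants of $N^*(t)$ are $(1+\kappa)\int_0^tm_j$, so the first claim follows.

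We have $V_\theta\le N<d$, so \eqref{drift} is at least $\theta V_\theta-\kappa$. Thus $e^{-\theta t}(V_\theta-\kappa/\theta)$ is a submartingale. It is bounded in $L^2$, by (M2) and the first claim. With positive probability, it is positive at time~1, since the root may then have many leaves. Hence its limit is positive with positive probability, and $d\ge\max(1,V_\theta)$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $\kappa\le\kappa_c$ and $\eta=1/(1+2\beta)$. Then, for all $t$ and $\ell$,
\begin{equation}\label{upper}
\P(N^*(t)\ge\ell)\le\exp\big((1+\kappa)t-\ell G(t)^2/5\big).
\end{equation}
Moreover, as $\ell\to\infty$,
\begin{equation}\label{lower}
\P\big(d(\ell^\eta\log(4\ell))\ge\ell\big)\ge\exp(-\ell^{\eta+o(1)}).
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G(t)$, and let $O=\kappa\int_0^tds/d(s)$. By (M1), $\E_TO\le1-G$ for every $T$. By the Markov property, $\E O^j\le j!(1-G)^j$, and so $\E e^{xO}\le1/(1-(1-G)x)$ for $0\le x\le1$. Take $x=G/2$ and $e^\lambda=1+G^2/4$, so that $e^\lambda\le(1+x)(1-(1-G)x)$. If the cluster cut off after $j$ generations satisfies $\E e^{\lambda C(s)}\le1+x$ for $s\le t$, then for $j+1$ generations we get the bound $e^\lambda\E e^{xO}\le1+x$. So this bound holds for the whole cluster, and $\E e^{\lambda N^*(t)}\le e^{(1+\kappa)tx}$. Since $\lambda\ge G^2/5$, we have \eqref{upper}.

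For \eqref{lower}, let $\gamma=\ell^{-\eta}$, and define $x$ by $(1+x)M_\gamma(\circ)=1$. Since $1-M_\gamma(\circ)=\gamma\int_0^\infty e^{-\gamma s}G(s)\,ds$, we have $x=\gamma^{\beta+o(1)}$. Let $\Q$ be the law under which children are sent to the root at rate $(1+x)\mu$ instead of $\mu$, all other rates being unchanged. By \eqref{drift} and Lemma~\ref{lem:sens}(a), for large $\ell$ the drift of $V_\gamma$ under $\Q$ is at least
$$
\gamma V_\gamma+M_\gamma(\circ)-\kappa\rho\ge\gamma V_\gamma+\tfrac12 .
$$
Let $\tau$ be the time at which $d$ reaches $\ell$. Up to time $\tau$, $V_\gamma\le\ell$. Optional stopping gives $\ell\E_{\Q}e^{-\gamma\tau}\ge(1-\E_{\Q}e^{-\gamma\tau})/(2\gamma)$, whence $\E_{\Q}e^{-\gamma\tau}\ge1/(2\ell)$. With $t=\gamma^{-1}\log(4\ell)$, we deduce that $\Q(\tau\le t)\ge1/(4\ell)$.

The likelihood ratio at time $\tau\wedge t$ is $Z_x=(1+x)^I\exp(-x\int\mu)$, where $I\le\ell$ counts the children sent to the root. Now $Z_x^2\le(1+x^2)^\ell Z_{2x}$ and $\E Z_{2x}\le1$. By the Cauchy--Schwarz inequality, $\P(\tau\le t)\ge(4\ell)^{-2}e^{-x^2\ell}$. Finally, $x^2\ell=\ell^{\eta+o(1)}$.
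\end{proof}

For every $\kappa$, the total $O_\infty=\kappa\int_0^\infty ds/d(s)$ is finite with positive probability. Indeed, Lemma~\ref{lem:super} gives this if $\kappa>\kappa_c$, and otherwise $\E O_\infty\le1$.

\section{The degree sequence}\label{Sdeg}

Let $U(t,\ell)$ be the number of vertices of degree at least $\ell$ in $\cT_t$, and let $\Delta(t)$ be the maximum degree.

Consider the following process on trees with one marked vertex. The tree evolves as usual. In addition, at the times of an independent Poisson process of rate $1+\kappa$, the marked vertex rings and the mark \emph{moves} to the vertex so created. Let $\pi_t(T,v)$ be the probability, starting from $T$ with $v$ marked, that the marked vertex at time $t$ has degree at least $\ell$. If $\mathcal A$ and $\widetilde{\mathcal A}$ are the unmarked and marked generators, then $\mathcal A\sum_vF(T,v)=\sum_v(\widetilde{\mathcal A}+1+\kappa)F(T,v)$. Therefore
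\begin{equation}\label{many}
\E[U(s+t,\ell)\mid\cT_s]=e^{(1+\kappa)t}\sum_{v\in\cT_s}\pi_t(\cT_s,v).
\end{equation}

\begin{lemma}\label{lem:ergodic}
As $t\to\infty$, $\pi_t(T,v)$ converges to a constant $u_\ell$, uniformly in $(T,v)$.
\end{lemma}

\begin{proof}
By the Markov property, the intervals $[\inf\pi_t,\sup\pi_t]$ are nested. We show that their lengths tend to zero. Run two copies from arbitrary states, with the same move times, and the same decisions as to which moves are redirected.

An \emph{attempt} starts at a move that is not redirected. In copy $i$, the old marked vertex $v_i$ then gains a child $v_i'$, which receives the mark. We identify the subtrees of $v_1'$ and $v_2'$, and run them together. By Lemma~\ref{lem:mono}, the degree of $v_i$ dominates the degree $d_i$ in a free process started from $\circ$. The vertex $v_i'$ is not common to these two trees, so $d_1$ and $d_2$ may be taken independent of each other and of the clocks driving the identified subtrees. The times at which $v_i$ sends a child to $v_i'$ can be included in a Poisson process of intensity $\kappa/d_i$.

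The attempt \emph{fails} at the first point of either of these Poisson processes, or at the next move if that move is redirected. Suppose it never fails. Then the two subtrees remain identical. After the next move, the parent of the marked vertex lies in the subtree, and later moves preserve this property. So the two marked vertices have the same degree from then on.

An attempt succeeds with probability $(1-r)(\E e^{-O_\infty})^2>0$. After a failure we start another. The time of the second move in the successful attempt is therefore finite, and its law does not depend on the initial states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the effect of one birth over a fixed time $a$. Couple the processes started from two trees, letting common vertices ring together and choose the same target with the largest possible probability. Suppose that $K$ vertices belong to just one of the trees. These ring at total rate $(1+\kappa)K$. Each has at most one common neighbour, so common vertices choose different targets at total rate at most $\kappa K$, and this increases $K$ by two. Hence $\E K$ grows at exponential rate at most $1+3\kappa$. The numbers of vertices of degree at least $\ell$ differ by at most $2K$.

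It follows that the martingale $\E[U(t,\ell)\mid\cT_s]$, for $t-a\le s\le t$, has jumps at most $2e^{(1+3\kappa)a}$. So
$$
\E\big(U(t,\ell)-\E[U(t,\ell)\mid\cT_{t-a}]\big)^2=O(e^{(1+\kappa)t}).
$$
By the Borel--Cantelli lemma, the difference inside the square is a.s.\ $o(|\cT_t|)$ along any arithmetic progression of times. We now use \eqref{yule}, \eqref{many} and Lemma~\ref{lem:ergodic}, and let $a\to\infty$. This shows that $U(t,\ell)/|\cT_t|\to u_\ell$ along the progression. Since $U(t,\ell)$ is non-decreasing in $t$, taking finer progressions gives convergence along all times. Hence $U_n(\ell)/n\to u_\ell$ a.s.

Start the marked process from the single edge. At time $t$, the marked vertex has age $\min(A,t)$, where $A$ is exponential with rate $1+\kappa$. Since its birth, the tree has evolved in the usual way. So (M1) and (M2) give, with $A$ independent of $d$ and $N^*$,
\begin{equation}\label{sandwich}
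\P(d(A)\ge\ell)\le u_\ell\le u_\ell^*:=\P(1+N^*(A)\ge\ell),
\end{equation}
and \eqref{many} gives
\begin{equation}\label{first}
\E U(t,\ell)\le2e^{(1+\kappa)t}u^*_\ell .
\end{equation}

Let $\kappa>\kappa_c$. By Lemma~\ref{lem:super}, the left side of \eqref{sandwich} is at least a constant times $\P(ce^{\theta A}\ge\ell)$, which is of order $\ell^{-\alpha}$. Taking an integer $p>\alpha$ in the same lemma gives $u^*_\ell\le C\E\min(1,e^{p\theta A}\ell^{-p})=O(\ell^{-\alpha})$. This proves (a).

Let $\kappa\le\kappa_c$. The lower bound in (b) follows from \eqref{lower}. For the upper bound, take $t=\ell^{\eta-\eps}$, with $\eps>0$ small. Then $\ell G(t)^2/t\to\infty$, by Theorem~\ref{thm:G}. By \eqref{upper}, for large $\ell$,
\begin{equation}\label{ustar}
u_\ell^*\le\P(A>t)+\P(N^*(t)\ge\ell-1)\le\exp(-\ell^{\eta-\eps}).
\end{equation}
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
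By \eqref{yule}, the tree reaches size $n$ at time $(1+\kappa)^{-1}\log n+O(1)$, almost surely. Since degrees are monotone in time, we may work with $\cT_t$. As $u_2\le u_2^*=1/2$, at least a third of the vertices are eventually leaves. By (M1), the degrees of the leaves present at any given time dominate independent free processes from then on.

In case (a), Lemma~\ref{lem:super} applied to the leaves at a large fixed time shows that $\liminf e^{-\theta t}\Delta(t)>0$ a.s. By \eqref{first}, $\P(\Delta(t)\ge Ke^{\theta t})=O(K^{-\alpha})$.

In case (b), \eqref{first} and \eqref{ustar} show that $\Delta(t)\le t^{1+2\beta+\eps}$ with high probability. There are exponentially many leaves at time $t/2$. By \eqref{lower}, each independently has probability at least $e^{-o(t)}$ of reaching degree $t^{1+2\beta-\eps}$ by time $t$, so with high probability one does. For a fixed vertex, we use (M1), (M2) and Markov's inequality, with $\E(1/d(t))=t^{-1-\beta+o(1)}$ and $\E N^*(t)=(1+\kappa)y(t)=t^{1+\beta+o(1)}$.
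\end{proof}

\section{Bounds for $h(t)$}\label{Sbounds}

This section is devoted to Proposition~\ref{prop:key}, so we assume that $\kappa\le\kappa_c$. We use the numerical values
$$
\chi(b)=\kappa_c/b=0.5048\ldots,\qquad\rho<0.2776,\qquad\rho(1+b)<0.4 .
$$
Put $g(t)=t^bG(t)$ and
$$
B(t)=tG(t)-(1-b)\int_0^tG(s)\,ds,\qquad\bar B(t)=\frac1t\int_0^tB(s)\,ds,
$$
so that
\begin{equation}\label{Bprime}
B'(t)=bG(t)-\kappa th(t)=t^{1-b}g'(t).
\end{equation}
We shall show that $B'$ is always positive, first for $t\le12$ and then for $t>12$. Both upper bounds on $h$ come from the identity
\begin{equation}\label{laplace}
h(t)=\int_0^1\E(1-\Lambda)^{N(t)}\,d\Lambda .
\end{equation}

\begin{lemma}\label{lem:short}
With $\kappa_1=0.2173$, we have, for all $t$,
$$
\kappa th(t)\le k(t):=\kappa_1(1-e^{-t})-\kappa_1^2\,\frac{t-2+(t+2)e^{-t}}{2+0.58t}.
$$
\end{lemma}

\begin{proof}
Let $\sigma=0.555$. A child of the root of degree $j$ gains children at rate at most $1+\kappa/2+\kappa(j-1)\le\sigma(j+1)$. Given $\Lambda\in[0,1]$, let $u$ and $q$ solve
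$$
q=\Lambda+(1-\Lambda)u,\qquad u'=\kappa(1-u)q-\sigma u,\qquad u(0)=0 .
$$
Then $0\le u<1$. For $s\le t$, consider
$$
Z_s=(1-\Lambda)^{N(s)}\prod_v\Big(1-\frac{u(t-s)}{d(T_v)}\Big)\exp\Big(-\int_0^{t-s}q\Big),
$$
where $T$ is the tree at time $s$. Below, $u$ and $q$ are evaluated at $t-s$. The factor belonging to $v$ is at least $1-u$, and has drift at most $(u'+\sigma u)/d(T_v)=\kappa(1-u)q/d(T_v)$. So these factors contribute at most $\mu qZ$ to the drift of $Z$. The exponential contributes $qZ$. A birth at the root multiplies $Z$ by $(1-\Lambda)(1-u)=1-q$, so these births contribute $-(1+\mu)qZ$. Hence $Z$ is a supermartingale, and
$$
\E(1-\Lambda)^{N(t)}\le e^{-tx},\qquad\text{where}\quad x=\frac1t\int_0^tq .
$$

Now $q'=\kappa q(1-q)-\sigma(q-\Lambda)$ and $q(0)=\Lambda$, so $q$ is non-decreasing and concave. With $\delta=x-\Lambda$, this gives $q(t)-\Lambda\le2\delta$, and the variance of $q$ over $[0,t]$ is at most $(q(t)-x)(x-\Lambda)\le\delta^2$. Integrating the equation for $q$, we obtain
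$$
(2+\sigma t)\delta\ge\kappa t\big(x(1-x)-\delta^2\big).
$$
It follows that $\delta\ge\gamma x(1-x)$, where $\gamma=\kappa t/(2+0.58t)$. Indeed, this is trivial if $\delta\ge0.1$, and otherwise $\kappa\delta^2\le0.022\delta$.

As $\Lambda$ runs over $[0,1]$, so does $x$. We have shown that $\Lambda\le x-\gamma x(1-x)$, so \eqref{laplace} gives
$$
\kappa th(t)\le\kappa t\int_0^1e^{-tx}\big(1-\gamma(1-2x)\big)\,dx .
$$
The right side increases with $\kappa$ on $[0,\kappa_1]$, since $2\gamma<1$, and equals $k(t)$ at $\kappa=\kappa_1$.
\end{proof}

\begin{corollary}\label{cor:short}
We have $B'>0$ on $[0,12]$, $B(12)\ge0.86$ and $\bar B(12)\ge0.59$.
\end{corollary}

\begin{proof}
Let
$$
G_1(t)=1-\int_0^t\frac{k(s)}s\,ds,\qquad B_1(t)=btG_1(t)-(1-b)\int_0^tk(s)\,ds .
$$
Then $G\ge G_1$ and $B'\ge bG_1-k=B_1'$, with $B(0)=B_1(0)=0$. The values of these explicit functions, rounded down, are as follows.
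$$
\begin{array}{c|ccccccc}
t&2&4&6&8&10&11&12\\\hline
G_1(t)&0.717&0.586&0.510&0.459&0.421&0.405&0.390\\
B_1(t)&0.479&0.656&0.753&0.813&0.849&0.859&0.864
\end{array}
$$
On $[0,6]$, we have $bG_1>0.219>\kappa_1\ge k$. The function $\kappa_1-\kappa_1^2(t-2)/(2+0.58t)$ is decreasing and is at least $k(t)$. At $t=6,8,10,11$, it is below $0.183$, $0.175$, $0.169$, $0.167$ respectively. These numbers are less than $bG_1(t)$ at $t=8,10,11,12$ respectively. So $B_1'>0$ on $[0,12]$. The bound on $\bar B(12)$ is a lower Riemann sum with step~2.
\end{proof}

For larger $t$, we need a bound that is exact to first order when $G(t)$ is a multiple of $t^{-b}$. Define
$$
H(t)=(1+b)\int_0^1(1-u)^bG(tu)\,du,\qquad a=0.4\log(t/4.5),\qquad t'=t-a .
$$

\begin{lemma}\label{lem:long}
Suppose that $t\ge12$ and that $g$ is non-decreasing on $[0,t]$. Then
\begin{equation}\label{long}
h(t)\le\frac{H(t)}{t'+H(t)}+\frac2{15tt'}+\frac{1.25}{t'^2}+\frac{3.744}{t'^3}.
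\end{equation}
Also $h(t)\le t/(t'y(t))+O(t^{-2})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
The hypothesis implies that $G>0$ on $[0,t]$. Let $\phi(q)=\frac58q^2+\frac35q^3$, and let $q_*\in(0,1)$ be the root of $\phi(q_*)=1$. For $\lambda>0$, let $q:[0,t]\to[0,q_*)$ solve
\begin{equation}\label{q}
J-\log(1-\phi(q))=\lambda,\qquad\text{where}\quad J=q-\kappa h*q .
\end{equation}
The function $q\mapsto q-\log(1-\phi(q))$ maps $[0,q_*)$ onto $[0,\infty)$, with derivative at least~1. Since $\kappa\int_0^th<1$, the solution is the fixed point of a contraction. Iterating from zero shows that $q$ is continuous and non-decreasing, both in its argument and in $\lambda$. The mean $x=t^{-1}\int_0^tq$ takes every value in $(0,q_*)$ as $\lambda$ varies. Integration by parts gives
$$
J(s)=\int_{[0,s]}G(s-u)\,dq(u)\ge0,
$$
where $dq$ has an atom $q(0)$ at zero. By \eqref{q}, $J$ is non-increasing.

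\smallskip

\emph{The shape of $q$.} We claim that $q(s)/s^b$ is non-increasing. Fix $\sigma>1$, and let $F(s)=q(\sigma s)-\sigma^bq(s)$ on $[0,t/\sigma]$. Since $\sigma^bG(\sigma u)\ge G(u)$,
$$
\int_{[0,s]}G(\sigma(s-u))\,dF(u)\le J(\sigma s)-J(s)\le0 .
$$
If $F$ had a positive maximum at $s$, the left side would be at least $F(s)G(\sigma s)>0$, by integration by parts. This proves the claim. Consequently,
\begin{equation}\label{shape}
\int_0^sq\ge\frac{sq(s)}{1+b}\quad(s\le t),\qquad\text{and in particular}\quad q(t)\le(1+b)x .
\end{equation}

\smallskip

\emph{A supermartingale.} Let $f(s)=q(t-s)$ for $s\le t$, and $f(s)=0$ for $s>t$. Write $f_s=f(s+\cdot)$, and set $L_s(T)=\E_T\exp(-Y_{f_s})$. Under the free dynamics, $L_s(T)$ has drift $\kappa f(s)L_s(T)/d(T)$. From here on, we abbreviate $f(s)$ to $f$ and $J(t-s)$ to $J$.

By Jensen's inequality and (M1), $L_s(T)\ge e^{-f}$. So (M3) and Lemma~\ref{lem:sens}(a) give
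\begin{equation}\label{ratio}
\frac{L_s(T^+)}{L_s(T)}-1\le\frac{\rho fe^f}{d(T)}.
\end{equation}
Starting from $\circ$, the non-negative variable $Y_{f_s}$ has mean $f-J\le f$. Its variance is at most $f^2/8$, by Lemma~\ref{lem:sens}(b). Since $(e^z-1-z)/z^2$ is increasing, Bennett's argument gives
$$
L_s(\circ)\le e^{J-f}(1+\xi/8),\qquad\text{where}\quad\xi=e^f-1-f .
$$
Let $\zeta=0.029f(e^f-1+f)$. For $0\le f\le1$, we have
$$
\big(1-\tfrac9{16}f^2-\tfrac7{16}f^3\big)(1+\xi/8)\le(1-f)e^f,\qquad e^f\zeta\le\tfrac1{16}f^2+\tfrac{13}{80}f^3 .
$$
After division by $1-f$, the first inequality reads $\frac7{16}f^2\le\xi(\frac78-\frac18f-\frac7{128}f^2)$, which follows from $\xi\ge f^2/2+f^3/6$. The second holds because $e^f\zeta/f^2$ is convex, and the bound is true at both endpoints. Now $e^{-\lambda}=e^{-J}(1-\phi(f))$, by \eqref{q}. So these inequalities give
$$
e^{-\lambda}L_s(\circ)\le1-f-\zeta .
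$$
Put $\eps=\rho q(t)$, so that $\rho f\le\eps\le\min(\rho,0.4x)$. Since $w_k\le1/9.9$, we have $\rho w_kf(e^f-1+f)\le(1-\rho w_kf)\zeta$. Therefore
\begin{equation}\label{birth}
e^{-\lambda}L_s(\circ)(1-\eps w_k)\le1-f-\rho w_kfe^f .
\end{equation}

With $T$ the tree at time $s$, define
$$
Z_s=e^{-\lambda N(s)}\prod_{k=1}^{N(s)}(1-\eps w_k)\,\prod_vL_s(T_v)\,\exp\Big(-\int_s^tf(u)\,du\Big).
$$
We compute its drift, divided by $Z_s$. The exponential contributes $f$, and the free evolution of the subtrees contributes $\mu f$. By \eqref{ratio} and \eqref{wk}, the children sent by the root contribute at most $\rho fe^f\mu/d\le(1+\mu)\rho w_dfe^f$. By \eqref{birth}, births at the root contribute at most $-(1+\mu)(f+\rho w_dfe^f)$. So $Z$ is a supermartingale, with $Z_0=e^{-tx}$.

For $k\ge2$, we have $-\log(1-\eps w_k)\le\eps/(k+4.3)$. For $N\ge1$,
$$
\sum_{k=2}^N\frac1{k+4.3}\le\log\frac{N+4.8}{5.8}\le\log\frac{3t}{5.8}+\frac{N+4.8}{3t}-1\le\frac N{3t}+\log\frac t{4.5},
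$$
and the final bound is also non-negative for $N=0$. Since $\eps\le0.4x$, we conclude that
\begin{equation}\label{transform}
\E\exp\Big(-\Big(\lambda+\frac{2x}{15t}\Big)N(t)\Big)\le e^{-t'x}.
\end{equation}

\smallskip

\emph{Bounding $\lambda$ in terms of $x$.} By \eqref{q}, at every point of $[0,t]$,
\begin{equation}\label{pointwise}
1-e^{-\lambda}\le1-e^{-J}+\phi(q).
\end{equation}
Let $\langle\cdot\rangle$ denote the average over $s\in[0,t]$ with weight proportional to $(t-s)^b$. With $\Gamma_b$ as in \eqref{Gamma}, we have $\langle J\rangle=(1+b)t^{-1-b}(q*\Gamma_b)(t)$. Both $q$ and $\Gamma_b$ are non-decreasing, so Chebyshev's integral inequality gives
$$
\langle J\rangle\le(1+b)t^{-1-b}x\int_0^t\Gamma_b=xH(t).
$$
Next, rescale $[0,t]$ to $[0,1]$, and let $Q(u)=\int_0^uq+(1-u)q(u)$. Then $Q(0)=q(0)$, $Q(1)=x$ and $dQ=(1-u)\,dq$. By \eqref{shape}, $Q(u)\ge(1-\frac{bu}{1+b})q(u)$. So
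$$
\langle q^j\rangle=\int_{[0,1]}(1-u)^{1+b}\,d(q^j)\le C_jx^j,\qquad C_j=\max_{0\le u\le1}\frac{(1-u)^b}{(1-\frac{bu}{1+b})^{j-1}} .
$$
Here $C_2=1$, and $C_3<1.04$, the maximum being attained at $u=0.362\ldots$. Averaging \eqref{pointwise} and using Jensen's inequality, we obtain
$$
1-\exp\Big(-\lambda-\frac{2x}{15t}\Big)\le\bar\Lambda(x):=1-e^{-xH(t)}+\frac{2x}{15t}+0.625x^2+0.624x^3 .
$$
The function $\bar\Lambda$ is increasing, and letting $\lambda\to\infty$ shows that $\bar\Lambda(q_*)\ge1$. So \eqref{laplace} and \eqref{transform} give $h(t)\le\int_0^\infty e^{-t'x}\bar\Lambda'(x)\,dx$, which is \eqref{long}.

For the last assertion, we average \eqref{pointwise} with weight $m(t-s)/y(t)$ instead. By \eqref{renewal}, $(m*J)(t)=tx$. With \eqref{shape}, this gives $1-e^{-\lambda}\le tx/y(t)+\phi((1+b)x)$, and we integrate as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
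Suppose that $B'$ has a zero, and let $t$ be the first. By Corollary~\ref{cor:short}, $t>12$, $B(t)\ge0.86$ and $\bar B(t)\ge0.59$. By \eqref{Bprime}, $g$ is increasing on $[0,t]$. Below, $B$, $G$ and $H$ are evaluated at $t$.

Let $S$ have the Beta density $(1+b)\chi(b)u^{-b}(1-u)^b$ on $[0,1]$. Then $\chi(b)H=t^{-b}\E g(tS)$. We can write $\P(S\le u)=u^{1-b}\omega(u)$, where
$$
\omega(u)=(1+b)\chi(b)\int_0^1s^{-b}(1-us)^b\,ds .
$$
This function is concave, with $\omega(0)=(1+b)\chi(b)/(1-b)>1.267$ and $\omega(1)=1$. So $\omega(u)\ge1+0.267(1-u)$. Since $dB(s)=s^{1-b}dg(s)$,
\begin{align*}
t\big(G-\chi(b)H\big)&=t^{1-b}\int_0^t\P(S\le s/t)\,dg(s)\\
&=\int_0^t\omega(s/t)\,dB(s)\ \ge\ B+0.267\bar B(t).
\end{align*}
Now $B'(t)=0$ means that $th(t)=bG/\kappa\ge G/\chi(b)$. Hence
\begin{equation}\label{Klower}
K:=t^2h(t)-tH\ge\frac{B+0.157}{0.505}.
\end{equation}

On the other hand, \eqref{long} gives
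$$
K\le\frac t{t'}\Big(F+\frac2{15}\Big)+\Big(\frac t{t'}\Big)^2\Big(1.25+\frac{3.744}{t'}\Big),\qquad F=\min\Big(\frac{a^2}4,\,aH\Big).
$$
To bound $H$, note that $G\le1$ and $g$ is increasing, so
$$
B=(1-b)\int_0^t\big(g(t)s^{-b}-G(s)\big)\,ds\ge2^{1-b}g(t)-2(1-b),
$$
by restricting the integral to $[0,2]$. Thus $H\le G/\chi(b)\le1.335(B+1.14)t^{-b}$. Also $a/t$ is largest at $t=4.5e$ and decreases thereafter, and $at^{-b}<0.1762$ for $t\ge72$. We obtain the following bounds.
$$
\begin{array}{c|cccc}
&t/t'\le&t'\ge&F\le&K\le\\\hline
12\le t\le24&1.034&11.6&0.113&1.94\\
24\le t\le72&1.029&23.3&0.309&1.95\\
t\ge72&1.016&70.8&0.236(B+1.14)&1.76+0.24B
\end{array}
$$
In all cases $K\le1.76+0.24B$. For $B\ge0.86$, this contradicts \eqref{Klower}.

So $B'>0$ everywhere, and $g$ is increasing. Lemma~\ref{lem:long} now applies for all $t\ge12$. By \eqref{ytG}, $y(t)=O(t^{1+b})=o(t^2)$, so its last assertion gives $h(t)\le(1+o(1))/y(t)$.
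\end{proof}

\section{Proof of Lemma~\ref{lem:sens}}\label{Slemma}

By monotone convergence, we may assume that $f$ vanishes outside some interval $[0,t]$. Let $\bar M^f(T)$ be the expectation of $Y_f$ for the additive process started from $T$. Let $O_s(T)=\kappa\E_T\int_0^{t-s}du/d(u)$ be the expected output of a free process between times $s$ and $t$. We first prove a version of (a) for $\bar M^f$, and then compare the two processes.

\smallskip

Let $z$ be a non-decreasing function with $z(0)\ge d\ge1$, and let $C$ be a cluster independent of $\bar N$. We claim that
\begin{equation}\label{shift}
\E\int_0^\infty\Big(\frac{f(s)}{z(s)+\bar N(s)}-\frac{f(s)}{z(s)+\bar N(s)+C(s)}\Big)\,ds\le\frac{f(0)}d .
\end{equation}
Indeed, if $\tau=\tau_1$ is the time of the first unaided birth, then $\bar N(\tau+\cdot)$ has the law of $\bar N+C$. Since $f$ is non-increasing and $z$ is non-decreasing,
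$$
\int_0^\infty\frac{f(s)}{z(s)+\bar N(\tau+s)}\,ds\ge\int_\tau^\infty\frac{f(s)}{z(s)+\bar N(s)}\,ds .
$$
So the left side of \eqref{shift} is at most $\E\int_0^\tau f/z\le f(0)/d$. The bound holds all the more if $C$ starts at a later time.

In the additive process started from $T$, the degree of the root is $z+\bar N$. Here $z$ consists of $d(T)$ and the clusters founded by the outputs of the initial children, and is independent of $\bar N$. So \eqref{shift} gives
\begin{equation}\label{add1}
0\le\bar M^f(T)-\bar M^f(T^+)\le\kappa f(0)/d(T).
\end{equation}
Now let $T'$ be obtained by adding a leaf anywhere in the subtree $T_v$ of a child $v$. By (M3), the two outputs of $v$ can be nested. We condition on them, and add the extra clusters one at a time, applying \eqref{shift} to each. This gives
\begin{equation}\label{add2}
|\bar M^f(T')-\bar M^f(T)|\le\frac{\kappa f(0)}{d(T)}\,|O_0(T'_v)-O_0(T_v)| .
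\end{equation}
If the leaf is attached to $v$ itself, then $\bar M^f(T')\ge\bar M^f(T)$.

\smallskip

Let $\rho_*$ be the supremum of $d(T)(O_s(T)-O_s(T^+))$ over all $T$ and $s\le t$. This is at most $\kappa t$, so is finite. Run the \emph{free} process, write $T$ for its state at time $s$, and let $f_s=f(s+\cdot)$. Decompose
\begin{equation}\label{decomp}
\kappa\int_0^s\frac{f(u)}{d(u)}\,du+\bar M^{f_s}(T)=\text{initial value}+\mathcal M_s+A_s,
\end{equation}
where $\mathcal M$ is a martingale and $A$ is the integral of the drift. The left side would be a martingale for the additive process. So the only drift comes from the children sent by the root. By \eqref{add2} and \eqref{wk},
$$
0\le A'_s\le\frac\kappa d\sum_v\frac{\kappa f(0)}d\cdot\frac{\rho_*}{d(T_v)}\le\kappa\rho_*f(0)\,(1+\mu)\frac{w_d}d .
$$
The degree of the root increases at rate $1+\mu$, and visits each value at most once. Hence, given the history up to time $s$,
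\begin{equation}\label{A}
\E[A_t-A_s\mid\text{history}]\le\kappa\rho_*f(0)\sum_{k\ge d(s)}\frac{w_k}k\le\frac{\kappa\rho_*f(0)}{d(s)},
\end{equation}
since $w_k\le1/(k+1)$. Taking expectations in \eqref{decomp} at time $t$, we find that
$$
0\le M^f(T)-\bar M^f(T)\le\kappa\rho_*f(0)/d(T)
$$
for every $T$. Together with \eqref{add1}, this gives
$$
M^f(T)-M^f(T^+)\le(\kappa+\kappa\rho_*)f(0)/d(T).
$$
Taking $f$ to be the indicator of $[0,t-s]$ shows that $\rho_*\le\kappa+\kappa\rho_*$, that is, $\rho_*\le\rho$. As $\kappa+\kappa\rho=\rho$, we have the upper bound in (a). The lower bound follows from (M3).

\smallskip

For (b), start from $\circ$. By \eqref{decomp}, $Y_f=\bar M^f(\circ)+\mathcal M_t+A_t$. We have $w_1=0$, and $w_k/k\le1/((k+1)(k+2))$ for $k\ge2$. So the middle term of \eqref{A} is at most $\delta=\kappa\rho f(0)/3$. Therefore $\E A_t^2\le2\delta\E A_t$, which implies $\Var A_t\le\delta^2$.

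The variance of $\mathcal M_t$ is the expected sum of the squares of its jumps. By \eqref{add1}, births at the root contribute at most $\kappa^2f(0)^2\sum_{k\ge1}k^{-2}$. Let $v$ be the $k$th child of the root, and let $W_s=O_s(T_v)$ from the birth of $v$ until time $t$. By (M1) and the assumption $G(t)\ge0$, $W$ takes values in $[0,1]$. It ends at zero, and it is a supermartingale, since children sent by the root only decrease it. If it starts at $W_0$, then its compensator has expected total $W_0$, and It\^o's formula gives
$$
\E\sum(\text{jumps of }W)^2\le2W_0-W_0^2\le1 .
$$
Once $v$ is born, the root has degree at least $k+1$. So, by \eqref{add2}, births in $T_v$ contribute at most $\kappa^2f(0)^2/(k+1)^2$ to the variance of $\mathcal M_t$. Altogether,
$$
\sqrt{\Var Y_f}\le\Big(\kappa\sqrt{\pi^2/3-1}+\frac{\kappa\rho}3\Big)f(0)<0.35f(0)<\frac{f(0)}{\sqrt8}.
$$
This proves Lemma~\ref{lem:sens}, and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:max}.

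\section{Further questions}

We have determined $u_\ell$ up to a constant factor when $r>r_c$, and $\log u_\ell$ up to a factor $\ell^{o(1)}$ when $r\le r_c$. It would be interesting to have exact asymptotics, and concentration of $U_n(\ell)$ for growing $\ell$ as sharp as that proved in~\cite{BL} for preferential attachment.

Just above $r_c$, the two roots of \eqref{beta} are complex, with imaginary parts of order $(r-r_c)^{1/2}$. This suggests that $\log\alpha(r)$ is of order $(r-r_c)^{-1/2}$ as $r\downarrow r_c$. We have not proved this.

Finally, one may let each new vertex have several neighbours, or redirect it along a longer random walk, as in~\cite{SK,ES}. The order in Lemma~\ref{lem:mono} relies on the graph being bipartite and on redirection using a single step. We do not know whether these models have a similar threshold.

\begin{thebibliography}{99}

\bibitem{ABDDKL} L. Addario-Berry, S. Briend, L. Devroye, S. Donderwinkel, C. Kerriou and G. Lugosi, Random friend trees, arXiv:2403.20185.

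\bibitem{BA} A.-L. Barab\'asi and R. Albert, Emergence of scaling in random networks, \emph{Science} \textbf{286} (1999), 509--512.

\bibitem{BRST} B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady, The degree sequence of a scale-free random graph process, \emph{Random Struct. Algor.} \textbf{18} (2001), 279--290.

\bibitem{BL} G. Brightwell and M. Luczak, Vertices of high degree in the preferential attachment tree, \emph{Electron. J. Probab.} \textbf{17} (2012); arXiv:1012.5550.

\bibitem{CJ} C. Cannings and J. Jordan, Random walk attachment graphs, \emph{Electron. Commun. Probab.} \textbf{18} (2013); arXiv:1303.1052.

\bibitem{CF} C. Cooper and A. Frieze, A general model of web graphs, \emph{Random Struct. Algor.} \textbf{22} (2003), 311--335.

\bibitem{ES} T. S. Evans and J. Saram\"aki, Scale-free networks from self-organization, \emph{Phys. Rev. E} \textbf{72} (2005), 026138.

\bibitem{KKRRT} J. Kleinberg, R. Kumar, P. Raghavan, S. Rajagopalan and A. Tomkins, The web as a graph: measurements, models, and methods, \emph{Proc. COCOON 1999}, Springer, 1--17.

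\bibitem{KR01} P. L. Krapivsky and S. Redner, Organization of growing random networks, \emph{Phys. Rev. E} \textbf{63} (2001), 066123.

\bibitem{KR17} P. L. Krapivsky and S. Redner, Emergent network modularity, \emph{J. Stat. Mech.} (2017); arXiv:1706.01514.

\bibitem{Lig} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres, Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes, \emph{Ann. Probab.} \textbf{23} (1995), 1125--1138.

\bibitem{Mori} T. F. M\'ori, The maximum degree of the Barab\'asi--Albert random tree, \emph{Combin. Probab. Comput.} \textbf{14} (2005), 339--348.

\bibitem{RTV} A. Rudas, B. T\'oth and B. Valk\'o, Random trees and general branching processes, \emph{Random Struct. Algor.} \textbf{31} (2007), 186--202.

\bibitem{SK} J. Saram\"aki and K. Kaski, Scale-free networks generated by random walkers, \emph{Physica A} \textbf{341} (2004), 80--86.

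\bibitem{Vaz} A. V\'azquez, Local network growth: how simple rules drive network complexity, arXiv:2608.01853.

\end{thebibliography}

\end{document}
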